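\documentclass[a4paper,reqno,twoside]{amsart}

\usepackage{latexsym,amssymb}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\init}{\mathfrak{h}}
\newcommand{\noise}{\mathsf{k}}
\newcommand{\khat}{\widehat{\noise}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\step}{\mathbb{S}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\iT}{\mathsf{T}}
\newcommand{\iD}{\mathsf{D}}
\newcommand{\iDhat}{\widehat{\iD}}
\newcommand{\Vt}{{\widetilde{V}}}
\newcommand{\e}[1]{\varepsilon(#1)}
\newcommand{\tot}{_{[0,t[}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\uot}{\mathbin{\underline{\otimes}}}
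\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\Rplus}{\mathbb{R}_+}
\newcommand{\Comp}{\mathbb{C}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\begin{document}

\title[Cocycles via Implicit Euler Steps]{Quantum Stochastic Operator
Cocycles \\ via Implicit Euler Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The form inequality for the coefficient of a Hudson--Parthasarathy
equation makes each implicit Euler step for the equation a
contraction. Together with Chernoff's product formula, this gives a
short proof of the stochastic Hille--Yosida theorem of Lindsay and
Wills, for unbounded coefficients and arbitrary initial and noise
spaces. The proof uses neither quantum stochastic calculus nor
operator spaces. Their principle for constructing cocycles by
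approximation of generators follows as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\init$ and $\noise$ be complex Hilbert spaces, not necessarily
separable, and let $\Fock$ be the symmetric Fock space over
$L^2(\Rplus;\noise)$. A \emph{left contraction cocycle} is an adapted
family of contractions on $\init \ot \Fock$ such that
\[
V_0 = I \quad \text{and} \quad V_{r+t} = V_r \sigma_r(V_t)
\qquad (r,t \ges 0),
\]
where $\sigma_r$ is the time shift. Lindsay and Wills proved that an
operator $F$ which satisfies the form inequality
$2\re\ip{\xi}{F\xi} + \norm{\Delta F\xi}^2 \les 0$, and certain of
whose components are pregenerators, generates a unique strongly
continuous cocycle of this kind (\cite{LW}, Theorem~5.5, counting the
introduction as Section~1). We give a new proof of their theorem,
which appears below as Theorem~\ref{main}.

The semigroups associated with the desired cocycle can be read off
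from $F$. The difficulty is to show that they fit together into
\emph{contractions} on $\init \ot \Fock$. In~\cite{LW} this is done by
regularising $F$, solving the resulting quantum stochastic
differential equations (QSDEs) with bounded coefficients, and passing
to the limit in an operator space characterisation of cocycles
(\cite{LWos}). Gustafson's perturbation theorem and Mohari's uniqueness
theorem (\cite{Moh}) are also needed. All of these are dispensed with
here. The form inequality says directly that an implicit Euler step is
a contraction (Lemma~\ref{euler}). Products of such steps are again
contractions, and their matrix elements converge to the required ones
by Chernoff's product formula, which takes the place of the
Trotter--Kato Theorem in~\cite{LW}. The construction occupies
Section~\ref{steps} and the proof of Theorem~\ref{main}.
Section~\ref{cocycles} serves to define the generator of a cocycle and
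to express it through semigroups. Its results are known
(\cite{LWjfa,LW}); we include proofs, shortened from those
of~\cite{LW}, so that nothing need be quoted from there.

The theorem has its origins in work of Fagnola (\cite{Fag}) and Mohari
(\cite{Moh}) on the equations of Hudson and Parthasarathy
(\cite{HuP}). Approximation by quantum random walks, with the scaling
used below, is well established (\cite{LiP,AtP}). Closest to our
limiting argument are those of Bouten and van Handel (\cite{BvH}), who
allow unbounded coefficients but assume that the limit cocycle exists,
and of Belton, Gnacik and Lindsay (\cite{BGL}), who treat bounded
coefficients. Our step is a one-sided version of the Cayley transform
by which a scattering passive linear system is turned into a
contraction (\cite{Sta}). What we add is the observation that a walk
made of these steps proves the existence of the cocycle.

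\subsection{General notations}

Inner products are linear on the right, $\uot$ is the algebraic tensor
product, and $u\xi$ stands for $u \ot \xi$. We write $E_\xi$ for the
map $u \mapsto u\xi$ and $E^\xi$ for its adjoint. If
$X \in B(\init \ot \Hil_1)$ and $Y \in B(\init \ot \Hil_2)$ are
ampliated to $\init \ot \Hil_1 \ot \Hil_2$, then
\begin{equation} \label{slice}
E^{a_1 \ot a_2} XY E_{b_1 \ot b_2}
= (E^{a_1} X E_{b_1})(E^{a_2} Y E_{b_2}),
\end{equation}
since $E^{a_2}$ passes through $X$ and $E_{b_1}$ through $Y$.

Put $\khat = \Comp \oplus \noise$ and $\wh{c} = \binom{1}{c}$ for
$c \in \noise$. Then
$\init \ot \khat = \init \oplus (\init \ot \noise)$, and $\Delta$ is
the projection onto the second summand. Throughout, $\D$ is a dense
subspace of $\init$, $\iT$ is a total subset of $\noise$ containing
$0$, and
\[
\iD = \Lin \iT, \qquad
\iDhat = \Comp \oplus \iD = \Lin\{\wh{d} : d \in \iT\}, \qquad
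\chi(c,d) = \tfrac12\bigl(\norm{c}^2 + \norm{d}^2\bigr) - \ip{c}{d}.
\]

\subsection{Fock space}

The exponential vectors $\e{f} = ((n!)^{-1/2} f^{\ot n})_{n \ges 0}$
satisfy $\ip{\e{f}}{\e{g}} = e^{\ip{f}{g}}$. Let $\step_\iT$ be the
set of right-continuous, compactly supported, $\iT$-valued step
functions, and let $\step = \step_\noise$. We use the standard fact
that $\{\e{g} : g \in \step_\iT\}$ is total in $\Fock$ (\cite{Ske};
\cite{Lin}, Proposition~2.1). For a function, or constant, $f$ we put
$f\tot = 1\tot f$. As $t \to 0^+$,
\begin{equation} \label{rho}
\e{c\tot} = \e{0} + c\tot + \rho_c(t), \quad \text{where }
\rho_c(t) \perp \e{0} \text{ and } \norm{\rho_c(t)} = O(t),
\end{equation}
because $\norm{\rho_c(t)}^2 = e^{t\norm{c}^2} - 1 - t\norm{c}^2$.

With respect to the factorisation
$\Fock = \Fock\tot \ot \Fock_{[t,\infty[}$, a family $(V_t)_{t \ges 0}$
is \emph{adapted} if each $V_t$ is the ampliation of an operator on
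$\init \ot \Fock\tot$. For $Y \in B(\init \ot \Fock)$, the operator
$\sigma_r(Y)$ is the translate of $Y$ to
$\init \ot \Fock_{[r,\infty[}$, ampliated to $\init \ot \Fock$.

\subsection{Product formula}

A \emph{pregenerator} is an operator whose closure generates a
$C_0$-semigroup. Beyond the elementary theory of such semigroups, we
need only the following form of Chernoff's theorem (\cite{Che};
\cite{EnN}, Theorem~III.5.2 and Corollary~III.5.3).

\begin{thm} \label{chernoff}
Let $(X(\tau))_{\tau > 0}$ be operators on $\init$ with
$\norm{X(\tau)} \les e^{\omega\tau}$ for some $\omega \ges 0$. Suppose
that $Av := \lim_{\tau \to 0^+} \tau^{-1}(X(\tau)v - v)$ exists for
each $v \in \D$, and that $(\lambda - A)\D$ is dense for some
$\lambda > \omega$. Then the closure of $A$ generates a
$C_0$-semigroup $P$, and $X(t/N)^N \to P_t$ strongly as
$N \to \infty$, for each $t > 0$.
\end{thm}

\section{Cocycles and Semigroups} \label{cocycles}

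\subsection{The semigroup decomposition}

For an adapted family of contractions $V$, set
\[
V^{f,g}_t := E^{\e{f\tot}} V_t E_{\e{g\tot}}
\quad \text{and} \quad
P^{c,d}_t := E^{\e{c\tot}} V_t E_{\e{d\tot}}.
\]
By totality, $V_t$ is determined by the operators $V^{f,g}_t$ with
$f \in \step$ and $g \in \step_\iT$.

\begin{lemma}[\cite{LWjfa,LW}] \label{decomp}
An adapted family of contractions $V$ is a strongly continuous left
cocycle if and only if $P^{c,d}$ is a $C_0$-semigroup for all
$c \in \noise$ and $d \in \iT$, and
\begin{equation} \label{product}
V^{f,g}_t = P^{f(t_0),g(t_0)}_{t_1 - t_0} \cdots
P^{f(t_{n-1}),g(t_{n-1})}_{t_n - t_{n-1}}
\end{equation}
whenever $0 = t_0 < \cdots < t_n = t$ and the functions $f \in \step$
and $g \in \step_\iT$ are constant on each $[t_l,t_{l+1}[$.
\end{lemma}

\begin{proof}
By~\eqref{slice}, the identity $V_{r+t} = V_r\sigma_r(V_t)$ amounts to
\[
V^{f,g}_{r+t} = V^{f,g}_r \, V^{f(r+\cdot),g(r+\cdot)}_t
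\qquad (f \in \step,\ g \in \step_\iT).
\]
This holds for all $r,t$ exactly when the $P^{c,d}$ obey the semigroup
law and~\eqref{product} holds. Strong continuity clearly passes from
$V$ to $P^{c,d}$. For the converse let $\xi = v\e{g}$, where
$g \in \step_\iT$ equals $d$ on $[r,t[$. By contractivity,
\begin{align*}
\norm{V_t\xi - V_r\xi}^2
&\les \norm{\sigma_r(V_{t-r})\xi - \xi}^2
\les 2\re\ip{\xi}{\xi - \sigma_r(V_{t-r})\xi} \\
&= 2\norm{\e{g}}^2
\re\ip{v}{v - e^{-(t-r)\norm{d}^2} P^{d,d}_{t-r} v},
\end{align*}
which tends to $0$ with $t-r$. Such vectors $\xi$ are total, so $V$ is
strongly continuous.
\end{proof}

For the rest of this section $V$ is a strongly continuous left
contraction cocycle. The lemma applies with $\iT = \noise$, so each
$P^{c,d}$ has a generator $H^V_{c,d}$. The semigroup formed with
normalised exponential vectors has generator
\[
G^V_{c,d} = H^V_{c,d} - \tfrac12\bigl(\norm{c}^2 + \norm{d}^2\bigr).
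\]
The \emph{dual} of $V$ (\cite{Jou}) is $\Vt_t = R_t V_t^* R_t$, where
$R_t$ is the second quantisation of the reflection of $[0,t]$.
Reflection and taking adjoints each reverse the order of the factors
in~\eqref{product}. Hence $\Vt$ is also a strongly continuous left
contraction cocycle, and
\begin{equation} \label{dual}
H^\Vt_{d,c} = (H^V_{c,d})^*, \qquad G^\Vt_{d,c} = (G^V_{c,d})^*.
\end{equation}

\subsection{The generator of a cocycle}

Define $J_t : \init \ot \noise \to \init \ot \Fock$ by
$uc \mapsto u \ot c\tot$. Then $t^{-1/2}J_t$ is an isometry with range
orthogonal to $\init \ot \e{0}$. Set
\[
T_d(t) := t^{-1} J_t^* V_t E_{\e{d\tot}}, \qquad
C(t) := t^{-1} J_t^* V_t J_t, \qquad
\D^{V,d} := \Dom G^V_{d,d}.
\]

\begin{lemma}[\cite{LW}] \label{domains}
Let $c,d \in \noise$. Then $\Dom H^V_{c,d} = \D^{V,d}$. On this domain
$T_d(t)$ converges pointwise weakly, as $t \to 0^+$, to an operator
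$T^V_d$, and $H^V_{c,d} = H^V_{0,d} + E^c T^V_d$.
\end{lemma}

\begin{proof}
Fix $v \in \init$ and put $a_c(t) = t^{-1}(P^{c,d}_t v - v)$. As for
any $C_0$-semigroup on a Hilbert space, $v \in \Dom H^V_{c,d}$ if and
only if $a_c(t)$ is bounded as $t \to 0^+$. (A weak cluster point
exhibits $v$ in the domain of the second adjoint.) Since
$V_t v\e{d\tot} \to v\e{0}$, \eqref{rho} gives
\[
a_c(t) = a_0(t) + E^c T_d(t)v + o(1).
\]
Contractivity of $V_t$ gives
$\norm{P^{0,d}_t v}^2 + t\norm{T_d(t)v}^2 \les
e^{t\norm{d}^2}\norm{v}^2$, and so
\[
\norm{T_d(t)v}^2 \les 2\norm{v}\norm{a_0(t)} + O(1).
\]
Therefore $\norm{a_c - a_0} = O(1 + \norm{a_0}^{1/2})$, so $a_c$ is
bounded if and only if $a_0$ is. In that case $T_d(t)v$ is bounded, and
$E^c T_d(t)v \to (H^V_{c,d} - H^V_{0,d})v$ for every $c$. The result
follows.
\end{proof}

Let $C^V$ be the pointwise weak limit of $C(t)$ as $t \to 0^+$, on the
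subspace where this exists. As in~\cite{LW}, define
\[
F^V := \begin{bmatrix} Z^V & M^V \\ L^V & C^V - I \end{bmatrix},
\quad \text{where } Z^V = H^V_{0,0}, \ L^V = T^V_0, \
M^V = (L^\Vt)^*.
\]
With $\D^{V,\iT} := \bigcap_{d \in \iT} \D^{V,d}$, let $F^{V,\iT}$ be
the restriction of $F^V$ to $\D^{V,0} \oplus (\D^{V,\iT} \uot \iD)$.
The next result shows that this subspace does lie in $\Dom F^V$, and
that $\D^{V,\iT} = \D^{V,\iD}$.

\begin{propn}[\cite{LW}] \label{dictionary}
Let $v \in \init$ and $d \in \noise$. Then $v\wh{d} \in \Dom F^V$ if
and only if $v \in \D^{V,0} \cap \D^{V,d}$, and in that case
$E^{\wh{c}} F^V v\wh{d} + \ip{c}{d}v = H^V_{c,d}v$ for all
$c \in \noise$. Consequently an operator $F$ on $\init \ot \khat$ with
domain $\D \uot \iDhat$ satisfies $F \subset F^{V,\iT}$ if and only if
\begin{equation} \label{criterion}
E^{\wh{c}} F E_{\wh{d}} + \ip{c}{d} \subset H^V_{c,d}
\quad \text{for all } c \in \noise,\ d \in \iT.
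\end{equation}
\end{propn}

\begin{proof}
We may suppose that $v \in \D^{V,0}$. By~\eqref{dual} and
Lemma~\ref{domains} for $\Vt$, the operators $(H^V_{0,d})^*$,
$(Z^V)^*$ and $L^\Vt$ have a common domain, and for $u$ in it
\[
\ip{(H^V_{0,d})^* u}{v} = \ip{u}{Z^V v} + \ip{L^\Vt u}{vd}.
\]
Thus $v \in \D^{V,d}$ if and only if $vd \in \Dom M^V$, and then
$H^V_{0,d}v = Z^V v + M^V vd$. Also, by~\eqref{rho},
\[
\norm{T_d(t) - T_0(t) - C(t)E_d} \les t^{-1/2}\norm{\rho_d(t)} \to 0,
\]
so for such $v$ we have $vd \in \Dom C^V$ and
$T^V_d v = L^V v + C^V vd$. Lemma~\ref{domains} now gives the first
assertion. The second follows, since the vectors $v\wh{d}$
($v \in \D$, $d \in \iT$) span $\Dom F$ and the vectors $\wh{c}$ span
$\khat$.
\end{proof}

\section{Implicit Euler steps} \label{steps}

In this section $F = \bigl[\begin{smallmatrix} K & M \\ L & C-I
\end{smallmatrix}\bigr]$ is an operator on $\init \ot \khat$, with
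domain $\D \uot \iDhat$, which satisfies the \emph{form inequality}
\begin{equation} \label{form}
2\re\ip{\xi}{F\xi} + \norm{\Delta F\xi}^2 \les 0
\qquad (\xi \in \D \uot \iDhat).
\end{equation}

\begin{lemma} \label{euler}
For each $\tau > 0$ there is a contraction $W_\tau$ on
$\init \ot \khat$ such that
\begin{equation} \label{W}
W_\tau \binom{v - \tau(Kv + M\eta)}{\sqrt{\tau}\,\eta}
= \binom{v}{\sqrt{\tau}\,(Lv + C\eta)}
\qquad (v \in \D,\ \eta \in \D \uot \iD).
\end{equation}
\end{lemma}

\begin{proof}
For $\xi = \binom{v}{\eta}$, \eqref{form} reads
$\norm{Lv + C\eta}^2 \les \norm{\eta}^2 - 2\re\ip{v}{Kv + M\eta}$.
Multiplying by $\tau$ and adding $\norm{v}^2$ gives
\begin{equation} \label{energy}
\norm{v}^2 + \tau\norm{Lv + C\eta}^2
\les \norm{v - \tau(Kv + M\eta)}^2 + \tau\norm{\eta}^2.
\end{equation}
So~\eqref{W} defines a linear contraction on a subspace. Extend it by
continuity, and by zero on the orthogonal complement.
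\end{proof}

For $c \in \noise$ and $d \in \iD$, put $K_d = K + ME_d$ and
$L_d = L + CE_d$, so that
\[
H_{c,d} := K_d + E^c L_d = E^{\wh{c}} F E_{\wh{d}} + \ip{c}{d}
\quad \text{on } \D.
\]
Also put $c[\tau] = \binom{1}{\sqrt{\tau}\,c} \in \khat$ and
$X^{c,d}(\tau) = E^{c[\tau]} W_\tau E_{d[\tau]}$.

\begin{propn} \label{limit}
Let $c \in \noise$ and $d \in \iD$, and suppose that $K_d$ is a
pregenerator. Then $\ol{H_{c,d}}$ generates a $C_0$-semigroup
$P^{c,d}$, and $X^{c,d}(t/N)^N \to P^{c,d}_t$ strongly for each
$t > 0$.
\end{propn}

\begin{proof}
We check the hypotheses of Theorem~\ref{chernoff}. First,
$\norm{X^{c,d}(\tau)} \les \norm{c[\tau]}\norm{d[\tau]} \les
e^{\omega\tau}$ with $\omega = \frac12(\norm{c}^2 + \norm{d}^2)$.

Next, for $v \in \D$, taking $\eta = vd$ in~\eqref{W} gives
\[
W_\tau (v \ot d[\tau])
= \binom{v}{\sqrt{\tau}\,L_d v} + \tau W_\tau \binom{K_d v}{0}.
\]
The case $d = 0$ of this identity shows that
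$W_\tau\binom{u}{0} \to \binom{u}{0}$ as $\tau \to 0^+$ for
$u \in \D$, and hence for all $u \in \init$. Applying $E^{c[\tau]}$ we
obtain
\[
\tau^{-1}\bigl(X^{c,d}(\tau)v - v\bigr)
= E^c L_d v + E^{c[\tau]} W_\tau \binom{K_d v}{0}
\longrightarrow H_{c,d}v.
\]

Finally, choose $\lambda > \norm{c}^2 + \norm{d}^2$ so large that
$(\lambda - K_d)\D$ is dense. For $w = (\lambda - K_d)v$,
inequality~\eqref{energy} with $\eta = vd$ and $\tau = \lambda^{-1}$
gives $\norm{L_d v} \les \lambda^{-1/2}\norm{w}$. If $y$ is orthogonal
to $(\lambda - H_{c,d})\D$ then
\[
|\ip{y}{w}| = |\ip{yc}{L_d v}|
\les \lambda^{-1/2}\norm{c}\norm{y}\norm{w}.
\]
The vectors $w$ are dense and $\lambda^{-1/2}\norm{c} < 1$, so $y = 0$.
Thus $(\lambda - H_{c,d})\D$ is dense.
\end{proof}

\section{Stochastic Hille--Yosida}

\subsection{The generation theorem}

We can now prove the theorem of Lindsay and Wills.

\begin{thm} \label{main}
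Let $F = \bigl[\begin{smallmatrix} K & M \\ L & C-I
\end{smallmatrix}\bigr]$ be an operator on $\init \ot \khat$ with
domain $\D \uot \iDhat$ such that
\begin{enumerate}
\item[(a)] $F$ satisfies the form inequality~\eqref{form}, and
\item[(b)] $K + ME_d - \frac12\norm{d}^2$ is a pregenerator for every
$d \in \iT$.
\end{enumerate}
Then there is exactly one strongly continuous left contraction cocycle
$V$ with $F \subset F^{V,\iT}$. For all $c \in \noise$ and
$d \in \iT$ it satisfies
\begin{equation} \label{generators}
G^V_{c,d} = \ol{E^{\wh{c}} F E_{\wh{d}} - \chi(c,d)}
\quad \text{and} \quad
G^\Vt_{d,c} \supset E^{\wh{d}} F^* E_{\wh{c}} - \chi(d,c).
\end{equation}
\end{thm}

\begin{proof}
Proposition~\ref{limit} provides $C_0$-semigroups $P^{c,d}$ for
$c \in \noise$ and $d \in \iT$. For $f \in \step$ and
$g \in \step_\iT$ let $P^{f,g}_t$ be the product on the right
of~\eqref{product}; by the semigroup law it does not depend on the
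partition. We claim that, for $t > 0$ and finite families
$u_i, v_j \in \init$, $f_i \in \step$ and $g_j \in \step_\iT$,
\begin{equation} \label{claim}
\Bigl| \sum_{i,j} \ip{u_i}{P^{f_i,g_j}_t v_j} \Bigr|
\les \Bigl\| \sum_i u_i \e{1\tot f_i} \Bigr\| \,
\Bigl\| \sum_j v_j \e{1\tot g_j} \Bigr\|.
\end{equation}

Choose $0 = t_0 < \cdots < t_n = t$ so that all the $f_i$ and $g_j$
are constant on each $[t_l,t_{l+1}[$. Cut the $l$th interval into $N$
pieces of length $\tau_l = (t_{l+1} - t_l)/N$, and assign a copy of
$\khat$ to each of the $nN$ pieces. To a piece of length $\tau_l$
attach the operator $W_{\tau_l}$, acting on $\init$ and that copy of
$\khat$. Let $U_N$ be the product of these operators, with time
increasing from left to right. It is a contraction on
$\init \ot \khat^{\ot nN}$. If $f$ and $g$ are any of the given
functions, and
\[
\varepsilon_N(f) := f(t_0)[\tau_0]^{\ot N} \ot \cdots \ot
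f(t_{n-1})[\tau_{n-1}]^{\ot N},
\]
then, as $N \to \infty$,
\[
\ip{\varepsilon_N(f)}{\varepsilon_N(g)}
= \prod_{l} \bigl(1 + \tau_l\ip{f(t_l)}{g(t_l)}\bigr)^N
\longrightarrow \ip{\e{f\tot}}{\e{g\tot}}.
\]
Moreover, for $f = f_i$ and $g = g_j$, \eqref{slice} and
Proposition~\ref{limit} give
\[
E^{\varepsilon_N(f)} U_N E_{\varepsilon_N(g)}
= X^{f(t_0),g(t_0)}(\tau_0)^N \cdots
X^{f(t_{n-1}),g(t_{n-1})}(\tau_{n-1})^N
\longrightarrow P^{f,g}_t
\]
strongly. Hence~\eqref{claim} is the limit of the inequality
$|\ip{\xi_N}{U_N\zeta_N}| \les \norm{\xi_N}\norm{\zeta_N}$, where
$\xi_N = \sum_i u_i\varepsilon_N(f_i)$ and
$\zeta_N = \sum_j v_j\varepsilon_N(g_j)$.

By~\eqref{claim} and totality, there is a contraction on
$\init \ot \Fock\tot$ whose ampliation $V_t$ satisfies
$V^{f,g}_t = P^{f,g}_t$ for all $f \in \step$ and $g \in \step_\iT$.
Put $V_0 = I$. By Lemma~\ref{decomp}, $V$ is a strongly continuous
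left contraction cocycle, and $H^V_{c,d} = \ol{H_{c,d}}$ for
$c \in \noise$ and $d \in \iT$. This is the first half
of~\eqref{generators}, and the second half follows on taking adjoints
and using~\eqref{dual}. Since~\eqref{criterion} holds,
$F \subset F^{V,\iT}$.

If $V'$ is another such cocycle with $F \subset F^{V',\iT}$, then
$H^{V'}_{c,d} \supset \ol{H_{c,d}} = H^V_{c,d}$ for $c \in \noise$ and
$d \in \iT$, by~\eqref{criterion}. One generator cannot properly
extend another, so the corresponding semigroups agree, and $V' = V$
by~\eqref{product}.
\end{proof}

\subsection{Approximation of generators}

In~\cite{LW} the theorem above is deduced from an approximation
principle (Theorem~5.4 there). The deduction may now be reversed.

\begin{cor}
Let $F$ be an operator on $\init \ot \khat$ with domain
$\D \uot \iDhat$, and let $(F_n)$ be a sequence in
$B(\init \ot \khat)$ with $F_n + F_n^* + F_n^*\Delta F_n \les 0$.
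Suppose that, for all $c,d \in \iT$, the operator
$E^{\wh{c}} F E_{\wh{d}} - \chi(c,d)$ is a pregenerator and
$E^{\wh{c}} F_n E_{\wh{d}} \to E^{\wh{c}} F E_{\wh{d}}$ pointwise on
$\D$. Then the conclusions of Theorem~\ref{main} hold.
\end{cor}

\begin{proof}
Taking $c = 0$ gives~(b). For $\xi \in \D \uot \iDhat$ and
$\zeta \in \init \uot \iDhat$,
\[
2\re\ip{\xi + \Delta\zeta}{F_n\xi} - \norm{\zeta}^2
\les 2\re\ip{\xi}{F_n\xi} + \norm{\Delta F_n\xi}^2 \les 0.
\]
Let $n \to \infty$ on the left, and then let $\zeta \to \Delta F\xi$.
This gives~(a).
\end{proof}

\subsection{The differential equation}

For completeness we recover the interpretation, given in~\cite{LW}, of
the relation $F \subset F^{V,\iT}$ as a QSDE. In particular, the
cocycle of Theorem~\ref{main} solves the equation with coefficient
$F$.

\begin{propn}
Let $V$ be a strongly continuous left contraction cocycle, and let $F$
be an operator on $\init \ot \khat$ with domain $\D \uot \iDhat$. Then
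$F \subset F^{V,\iT}$ if and only if
\begin{equation} \label{qsde}
\ip{u\e{f}}{(V_t - I)v\e{g}}
= \int_0^t \ip{u\e{f}}{V_s \bigl(E^{\wh{f(s)}} F E_{\wh{g(s)}}v\bigr)
\e{g}} \, ds
\end{equation}
for all $u \in \init$, $v \in \D$, $f \in \step$, $g \in \step_\iD$
and $t \ges 0$.
\end{propn}

\begin{proof}
If $f = c$ and $g = d$ on $[r,s[$, then~\eqref{product} gives
\[
\ip{u\e{f}}{V_s v\e{g}} = \ip{u}{V^{f,g}_r P^{c,d}_{s-r}v}
\exp\int_s^\infty \ip{f(x)}{g(x)} \, dx.
\]
When $F \subset F^{V,\iT}$, Proposition~\ref{dictionary} shows that
the derivative of this in $s$ is the integrand in~\eqref{qsde}, so
\eqref{qsde} holds. Conversely, \eqref{qsde} with $f = c_{[0,1[}$ and
$g = d_{[0,1[}$ shows that $t^{-1}(P^{c,d}_t v - v)$ converges weakly
to $E^{\wh{c}} F v\wh{d} + \ip{c}{d}v$ as $t \to 0^+$. This
implies~\eqref{criterion}.
\end{proof}

\begin{rem}
It follows that $V$ satisfies~\eqref{qsde} for some $\D$ and $F$
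precisely when $\D^{V,\iT}$ is dense. Equation~\eqref{qsde} is the
weak form of the QSDE
\[
dV_t = (V_t \ot I_{\khat})(F \uot I_\Fock)\,d\Lambda_t, \qquad
V_0 = I,
\]
with the tensor factors suitably ordered. Since $V$ is contractive and
strongly continuous, the quantum stochastic integral exists, and the
First Fundamental Formula (\cite{Lin}) shows that $V$ is also a strong
solution.
\end{rem}

\end{document}
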